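\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\hd}{hd}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
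\newcommand{\cV}{\mathcal{V}}

\title[Discrete Orbits]
{Discrete Orbits of Homeomorphism Groups: Zimmer's Conjecture, Induced Modules and Homological Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(\Gamma\) be a finite-index subgroup of \(\SL_n(\Z)\), and \(M\) a closed or contractible topological manifold of dimension at most \(n-2\). We show that an action of \(\Gamma\) on \(M\) by homeomorphisms has finite image whenever its orbits are discrete. The main ingredient is that modules induced from infinite-index subgroups of \(\Gamma\) have no cohomology in degrees \(\leq n-2\), and this range is optimal. We also extend the classical bound on the homological dimension of a properly discontinuous group to all actions with discrete orbits.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

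Manifolds are topological, Hausdorff, second countable, of positive dimension and without boundary. Groups are countable and act by homeomorphisms. An action is \emph{finite} if its kernel has finite index. Modules and cohomology groups are taken over \(\Q\).

\subsection{Zimmer's Conjecture}

We begin with two known rigidity results.

\begin{theorem}[\cite{Wit,BFH}]
Let \(\Gamma\leq\SL_n(\Z)\) be of finite index, \(n\geq3\). Then every action of \(\Gamma\) on the circle is finite, and so is every action by \(C^2\) diffeomorphisms on a closed manifold of dimension \(\leq n-2\).
\end{theorem}

The topological form of Zimmer's conjecture asks to remove differentiability in every dimension (cf.~\cite{Wei}).

\begin{conjecture}\label{conj:zimmer}
Let \(\Gamma\leq\SL_n(\Z)\) be of finite index, and \(M\) a closed manifold of dimension \(\leq n-2\). Then every action of \(\Gamma\) on \(M\) is finite.
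\end{conjecture}

The methods of \cite{BFH}, and those of Lee and Miller \cite{LM} for volume-preserving actions, rely on the derivative cocycle. Bridson and Vogtmann \cite{BV} treated actions of \(\SL_n(\Z)\) itself on spheres and acyclic manifolds. They use torsion, which disappears in a subgroup of finite index. For general lattices, Bestvina and Feighn \cite{BF} excluded \emph{properly discontinuous} actions on contractible manifolds of dimension less than that of the symmetric space.

We consider a much weaker condition than proper discontinuity.

\begin{definition}
An orbit is \emph{discrete} if it is discrete in the subspace topology. An action \emph{has discrete orbits} if each of its orbits is discrete.
\end{definition}

The orbits are not required to be closed, and there is no condition on the stabilisers. The closure of a non-discrete orbit is perfect and consists of non-wandering points. So an action has discrete orbits as soon as its orbit closures are countable, or its non-wandering set is countable.

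Our main result proves Conjecture~\ref{conj:zimmer} for these actions, in the whole conjectured range of dimensions. It covers some non-compact manifolds as well.

\begin{theorem}\label{thm:zimmer}
Let \(\Gamma\leq\SL_n(\Z)\) be of finite index, acting with discrete orbits on a connected manifold \(M\) of dimension \(d\leq n-2\). Assume that \(M\) is closed, or \(M\) is contractible, or \(\Gamma\) has a finite orbit. Then the action is finite.
\end{theorem}

For an arbitrary action, this gives a stability statement at periodic points.

\begin{corollary}\label{cor:local}
Let \(\Gamma\leq\SL_n(\Z)\) be of finite index, acting on a manifold \(M\) of dimension \(\leq n-2\), and let \(x\in M\) have finite orbit. Then either \(x\) is a limit of points with non-discrete orbits, or a finite-index subgroup of \(\Gamma\) fixes a neighbourhood of \(x\) pointwise.
\end{corollary}

\begin{remark}\hfill
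\begin{enumerate}
\item We do not prove Conjecture~\ref{conj:zimmer} in full. For instance, our argument says nothing about minimal actions.
\item Theorem~\ref{thm:zimmer} needs a bound on \(d\): the group \(\Gamma\) acts with discrete orbits on the one-point compactification of its symmetric space, which is a sphere.
\item The three alternative assumptions cannot all be dropped: \(\Gamma\) is the deck group of a connected covering of a closed surface.
\end{enumerate}
\end{remark}

\subsection{Induced Modules}

For \(\Lambda\leq\Gamma\) and a \(\Lambda\)-module \(N\), write \(\Ind_\Lambda^\Gamma N=\Q\Gamma\otimes_{\Q\Lambda}N\). The algebraic input of Theorem~\ref{thm:zimmer} is the following vanishing theorem.

\begin{theorem}\label{thm:vanishing}
Let \(\Gamma\leq\SL_n(\Z)\) be of finite index, \(n\geq3\). Let \(\Lambda\leq\Gamma\) be any subgroup of infinite index, and \(N\) any \(\Lambda\)-module. Then
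\[
H^j(\Gamma,\Ind_\Lambda^\Gamma N)=0\quad\text{for all } j\leq n-2.
\]
\end{theorem}

The statement fails for \(j=n-1\) (cf.~Remark~\ref{rem:sharp}). For \(j=1\) and \(N=\Q\), it says that infinite Schreier graphs of \(\Gamma\) have one end. This is the known property FW (cf.~\cite{Cor}). Bader and Sauer \cite{BaS} proved vanishing in the same range for unitary representations of \(\SL_n(\Z)\) without invariant vectors. Their theorem does not cover induced modules: \(N\) need not be unitary, and a class with finitely supported coefficients may die in the \(\ell^2\)-completion. For related results on infinite covers of certain compact locally symmetric spaces, see Fr\k{a}czyk and Lowe \cite{FL}.

\subsection{Homological Dimension}

Let \(\hd G\) denote the rational homological dimension of \(G\). If \(G\) acts properly discontinuously on a contractible \(d\)-manifold, then \(\hd G\leq d\). It is natural to ask whether discreteness of the orbits suffices. The classical proof breaks down, because the orbit space need not be Hausdorff. See \cite{Kap} for a comparison of such conditions, and \cite{LR} for wandering actions of \(\Z^2\) on the plane which are not proper. For isometric actions on CAT(0) spaces, a bound of this kind is due to Degrijse and Petrosyan \cite{DP}. We answer the question for homeomorphisms.

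\begin{theorem}\label{thm:hd}
Let \(G\) act with discrete orbits on a contractible \(d\)-manifold \(M\). Then
\[
\hd G\leq d+\sup_{x\in M}\hd G_x .
\]
\end{theorem}

Thus the fundamental group of a closed aspherical \(m\)-manifold acts freely with discrete orbits on some contractible \(d\)-manifold if and only if \(d\geq m\). Also, for every action of \(\Z^{d+1}\) on \(\R^d\), there are a point \(x\) and pairwise distinct elements \(g_i\) with \(g_ix\to x\).

\section{Preliminaries}\label{sec:prelim}

We first fix a cochain model for cohomology with compact supports. The sheaf theory used here can be found in \cite[Chapters II and III]{Ive}.

Let \(\cA\) be a c-soft sheaf on a manifold \(M\), and \(Y\subseteq M\) a locally closed subset. The restriction \(\cA|_Y\) is c-soft, and we denote by \(S(Y,\cA)\) its space of compactly supported sections. For \(U\) open in \(Y\), there is an exact sequence
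\begin{equation}\label{eq:ses}
0\longrightarrow S(U,\cA)\longrightarrow S(Y,\cA)\longrightarrow S(Y\setminus U,\cA)\longrightarrow0 .
\end{equation}
If \(Y=\bigcup_iU_i\) is an open cover, then
\begin{equation}\label{eq:sum}
S(Y,\cA)=\sum_iS(U_i,\cA).
\end{equation}
Indeed, compactness of supports reduces this to two open sets, and \(S(U_2,\cA)\) surjects onto \(S(U_2\setminus U_1,\cA)\) by \eqref{eq:ses}.

Let \(\cG^\bullet\) be the Godement resolution of the constant sheaf \(\Q\) on \(M\). Its terms are flabby, hence c-soft. Put
\[
C(Y)=S(Y,\cG^\bullet).
\]
This complex lies in degrees \(\geq0\) and computes \(H^*_c(Y)\). If \(G\) acts on \(M\) and preserves \(Y\), then \(C(Y)\) is a complex of \(G\)-modules. We write \(D(G)\) for the derived category of \(G\)-modules, so that \(\Hom_{D(G)}(\Q[-i],C)\) is the hypercohomology group \(H^i(G,C)\).

\begin{lemma}\label{lem:trivial}
If \(G\) fixes \(Y\) pointwise, then \(C(Y)\simeq\bigoplus_iH^i_c(Y)[-i]\) in \(D(G)\), where \(G\) acts trivially on the right-hand side.
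\end{lemma}

\begin{proof}
Note that \(G\) may act non-trivially on the stalks of \(\cG^\bullet|_Y\). Let \(\cG_Y^\bullet(-)\) be the Godement functor of the space \(Y\). The maps
\[
\cG^\bullet|_Y\longrightarrow\operatorname{Tot}\cG_Y^\bullet(\cG^\bullet|_Y)\longleftarrow\cG_Y^\bullet(\Q)
\]
are equivariant quasi-isomorphisms between bounded below complexes of c-soft sheaves. They remain quasi-isomorphisms on compactly supported sections. Now \(G\) acts trivially on \(\cG_Y^\bullet(\Q)\), and a complex of vector spaces is quasi-isomorphic to its cohomology.
\end{proof}

\begin{lemma}\label{lem:top}
Let \(O\) be an oriented \(d\)-manifold, and \(Y\subseteq O\) a closed subset containing no component of \(O\). Then \(H^j_c(Y)=0\) for \(j\geq d\).
\end{lemma}

\begin{proof}
By Poincar\'e duality, \(H^j_c(O\setminus Y)\) and \(H^j_c(O)\) vanish for \(j>d\), and the map between them for \(j=d\) is the surjection \(H_0(O\setminus Y)\to H_0(O)\). Apply the long exact sequence.
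\end{proof}

\begin{lemma}\label{lem:point}
Let \(G\) act on an oriented \(d\)-manifold \(W\), preserving the orientation. Assume that \(W\) is contractible or that \(G\) fixes a point \(p\in W\). Then there is a morphism \(\Q[-d]\to C(W)\) in \(D(G)\) which is non-zero on \(H^d\).
\end{lemma}

\begin{proof}
In the first case \(C(W)\simeq\Q[-d]\). In the second case, consider the subcomplex of sections supported at \(p\). By flabbiness it computes the local cohomology \(H^*_{\{p\}}(W)\), so it is isomorphic to \(\Q[-d]\) in \(D(G)\). Moreover, \(H^d_{\{p\}}(W)\to H^d_c(W)\) is injective.
\end{proof}

We will use the following classical theorems. For a finite-dimensional \(\Q\)-vector space \(E\), let \(\St(E)\) be its Steinberg module with rational coefficients.

\begin{theorem}[\cite{New,Dre}]\label{thm:newman}
A finite group acting on a connected manifold and fixing a non-empty open subset pointwise acts trivially.
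\end{theorem}

\begin{theorem}[{\cite[\S11]{BoS}}]\label{thm:BS}
Put \(\nu_m=m(m-1)/2\). Then \(\hd\GL_m(\Z)=\nu_m\), and finite-index subgroups of \(\GL_m(\Z)\) are finitely generated and of type \(FP_\infty\). If \(\Gamma\leq\SL_m(\Z)\) is torsion-free of finite index, then for every \(\Gamma\)-module \(N\),
\[
H^j(\Gamma,N)\simeq H_{\nu_m-j}(\Gamma,\St(\Q^m)\otimes N).
\]
\end{theorem}

Recall that the cohomology of a group of type \(FP_\infty\) commutes with filtered colimits of modules (cf.~\cite[VIII.4]{Bro}). The same holds for complexes in degrees \(\geq0\).

\begin{theorem}[\cite{Ree}]\label{thm:reeder}
Let \(0\neq E\subsetneq\Q^n\) be a subspace. As a module over the stabiliser of \(E\) in \(\SL_n(\Q)\),
\[
\St(\Q^n)\simeq\bigoplus_{E\oplus E'=\Q^n}\St(E)\otimes\St(E'),
\]
where the summands are permuted in the same way as the complements \(E'\).
\end{theorem}

\begin{theorem}[\cite{Tit}]\label{thm:tits}
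For \(n\geq3\) and \(t\geq1\), the \(t\)-th powers of the elementary matrices generate a finite-index subgroup of \(\SL_n(\Z)\).
\end{theorem}

\section{Actions with Discrete Orbits}\label{sec:discrete}

In this section \(G\) acts on a manifold \(M\), and \(Y\subseteq M\) is an invariant locally closed subset on which all orbits are discrete. We show that spaces of sections over \(Y\) are built from induced modules.

A \emph{slice} of \(Y\) is a non-empty open subset \(V\subseteq Y\) which meets each orbit at most once. For a slice \(V\) and \(g\in G\), the set
\[
V^g=\{y\in V\mid gy=y\}=V\cap g^{-1}V
\]
is both open and closed in \(V\). The next lemma is a standard Baire argument (cf.~\cite{Gli}).

\begin{lemma}\label{lem:slice}
If \(Y\neq\emptyset\), then \(Y\) has a slice \(V\). A finitely generated subgroup which fixes a point \(y\in V\) fixes a neighbourhood of \(y\) in \(Y\) pointwise.
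\end{lemma}

\begin{proof}
For \(O\) in a countable basis of \(Y\), put \(Z_O=\{y\in O\mid Gy\cap O=\{y\}\}\). This set is closed in \(O\), since the conditions \(gy\in O\) and \(gy\neq y\) are open. The sets \(Z_O\) cover \(Y\). By Baire's theorem, some \(\overline{Z_O}\) has non-empty interior. The intersection of this interior with \(O\) is non-empty and contained in \(Z_O\), so it is a slice \(V\). For the second assertion, intersect the open sets \(V^g\) over a finite set of generators.
\end{proof}

\begin{proposition}\label{prop:devissage}
Let \(\cV\) be a class of \(G\)-modules which contains \(0\) and is closed under isomorphisms, extensions and filtered colimits. Suppose that \(\Ind_\Lambda^GN\in\cV\) for every subgroup \(\Lambda\) fixing a point of \(Y\) and every \(\Lambda\)-module \(N\). Then \(S(Y,\cA)\in\cV\) for every \(G\)-equivariant c-soft sheaf \(\cA\) of \(\Q\)-vector spaces on \(M\).
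\end{proposition}

\begin{proof}
We omit \(\cA\) from the notation. Assume first that \(Y=GV\) for a slice \(V\). Let \(F\subseteq G\) be finite. The sets
\[
V_{F,T}=\{y\in V\mid F\cap G_y=T\},\qquad T\subseteq F,
\]
form a finite partition of \(V\) into open subsets, and \(\langle T\rangle\) fixes \(V_{F,T}\) pointwise. Hence
\[
N_F=\bigoplus_{T\subseteq F}\Ind_{\langle T\rangle}^GS(V_{F,T})
\]
belongs to \(\cV\). Enlarging \(F\) refines the partition and enlarges the subgroups. So the \(N_F\) form a direct system of quotients of \(N_\emptyset=\Q G\otimes S(V)\). The formula \(g\otimes s\mapsto gs\) defines a map
\[
\varinjlim_FN_F\longrightarrow S(Y),
\]
which is surjective by \eqref{eq:sum}.

We claim that it is injective. Suppose that \(\sum_ig_is_i=0\) with \(s_i\in S(V)\), and choose \(F\) containing all \(g_i^{-1}g_j\). If \(g_iy=g_jy'\) with \(y\in V_{F,T}\) and \(y'\in V_{F,T'}\), then \(y=y'\), \(T=T'\) and \(g_i^{-1}g_j\in T\). Thus distinct pairs \((T,g_i\langle T\rangle)\) give disjoint open sets \(g_iV_{F,T}\). The summand \(g_i\otimes S(V_{F,T})\) of \(N_F\) maps isomorphically onto \(S(g_iV_{F,T})\). Therefore \(\sum_ig_i\otimes s_i=0\) in \(N_F\). This proves the claim, and \(S(Y)\in\cV\).

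In general, Zorn's lemma gives a maximal invariant open subset \(U\subseteq Y\) with \(S(U)\in\cV\). If \(U\neq Y\), take a slice \(V\) of \(Y\setminus U\). Then \(U\cup GV\) is open in \(Y\), and \(S(U\cup GV)\in\cV\) by the first case and \eqref{eq:ses}. This contradicts maximality.
\end{proof}

This already gives the bound on homological dimension.

\begin{proof}[Proof of Theorem~\ref{thm:hd}]
We may assume that \(h=\sup_x\hd G_x\) is finite. Let \(\cV\) consist of the modules \(N\) such that \(H_i(G,N\otimes L)=0\) for all \(i>h\) and all \(G\)-modules \(L\). By Shapiro's lemma, Proposition~\ref{prop:devissage} applies to \(\cV\) and \(Y=M\).

Put \(\cA^i=\cG^i\) for \(i<d\) and \(\cA^d=\ker(\cG^d\to\cG^{d+1})\). The last sheaf is also c-soft, as \(M\) has dimension \(d\). Since \(M\) is contractible, the sequence
\[
0\longrightarrow S(M,\cA^0)\longrightarrow\cdots\longrightarrow S(M,\cA^d)\longrightarrow H^d_c(M)\longrightarrow0
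\]
is exact and \(H^d_c(M)\) is one-dimensional. Each \(S(M,\cA^i)\) lies in \(\cV\). By dimension shifting, \(H_i(G,H^d_c(M)\otimes L)=0\) for \(i>d+h\). Every \(G\)-module has the form \(H^d_c(M)\otimes L\), so \(\hd G\leq d+h\).
\end{proof}

\section{Virtually Reducible Subgroups}\label{sec:reducible}

In this section and the next, \(n\geq3\) and \(\Gamma\) is a finite-index subgroup of the principal congruence subgroup of level \(3\) in \(\SL_n(\Z)\). By Minkowski's lemma, \(\Gamma\) is torsion-free. A subgroup \(\Lambda\leq\SL_n(\Z)\) is \emph{strongly irreducible} if all its finite-index subgroups act irreducibly on \(\Q^n\), and \emph{virtually reducible} otherwise.

\begin{proposition}\label{prop:reducible}
Let \(\Lambda\leq\Gamma\) be virtually reducible, and \(N\) a \(\Lambda\)-module. Then \(H^j(\Gamma,\Ind_\Lambda^\Gamma N)=0\) for \(j\leq n-2\).
\end{proposition}

\begin{proof}
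By Theorem~\ref{thm:BS} and Shapiro's lemma,
\begin{equation}\label{eq:dual}
H^j(\Gamma,\Ind_\Lambda^\Gamma N)\simeq H_{\nu_n-j}(\Lambda,\St(\Q^n)\otimes N).
\end{equation}
Let \(\Lambda_0\leq\Lambda\) be of finite index and preserve a subspace \(E\) of dimension \(e\), where \(0<e<n\). By transfer, the right-hand side of \eqref{eq:dual} is a quotient of \(H_{\nu_n-j}(\Lambda_0,\St(\Q^n)\otimes N)\).

By Theorem~\ref{thm:reeder}, the \(\Lambda_0\)-module \(\St(\Q^n)\otimes N\) is a direct sum of modules induced from stabilisers of complements \(E'\). Such a stabiliser embeds in \(\GL(E\cap\Z^n)\times\GL(E'\cap\Z^n)\). Its homological dimension is therefore at most
\[
\nu_e+\nu_{n-e}=\nu_n-e(n-e)\leq\nu_n-(n-1)<\nu_n-j .
\]
We conclude by Shapiro's lemma.
\end{proof}

\begin{remark}\label{rem:sharp}
Let \(\Lambda\) be the stabiliser in \(\Gamma\) of a line \(E\), and \(N=\Q\). The same computation shows that \(H^{n-1}(\Gamma,\Q[\Gamma/\Lambda])\) is a non-empty direct sum of groups \(H_{\nu_{n-1}}(L,\St(\Q^{n-1}))\), with \(L\leq\SL_{n-1}(\Z)\) torsion-free of finite index. Each of them equals \(H^0(L,\Q)=\Q\). So the range in Theorem~\ref{thm:vanishing} is optimal.
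\end{remark}

\section{Strongly Irreducible Subgroups}\label{sec:irreducible}

For a vector \(v\in\Q^n\) and a linear form \(f\), let \(v\otimes f\) be the endomorphism \(z\mapsto f(z)v\). A \emph{transvection} is a matrix \(1+v\otimes f\) with \(v\neq0\), \(f\neq0\) and \(f(v)=0\). Its \emph{centre} is \(\Q v\) and its \emph{axis} is \(\ker f\). Two transvections \(1+X\) and \(1+X'\) are \emph{independent} if \(X\) and \(X'\) are linearly independent.

The following lemma is in the spirit of Venkataramana's arithmeticity criterion \cite{Ven}. We give a direct proof.

\begin{lemma}\label{lem:pencil}
Let \(\Lambda\leq\SL_n(\Z)\) be strongly irreducible. Suppose that \(\Lambda\) contains two independent transvections with the same axis or with the same centre. Then \(\Lambda\) has finite index.
\end{lemma}

\begin{proof}
After transposing, we may assume that the axes agree. After passing to a finite-index subgroup, we may assume that the Zariski closure of \(\Lambda\) is connected. For a linear form \(f\neq0\), put
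\[
E_f=\{v\in\ker f\mid 1+t\,v\otimes f\in\Lambda\text{ for some integer }t\geq1\}.
\]
This is a subspace, and \(E_{\lambda f}=\lambda E_f\) for \(\lambda\in\Lambda\), where \(\lambda f=f\circ\lambda^{-1}\). Choose \(f\) such that \(E=E_f\) has dimension \(r\geq2\). We claim that
\begin{equation}\label{eq:meet}
\dim(E\cap\lambda E)\geq r-1\quad\text{for all }\lambda\in\Lambda .
\end{equation}
This condition on \(\lambda\) is Zariski closed. The set of \(\lambda\) with \(f(\lambda E)\neq0\) is Zariski open in \(\Lambda\) and non-empty by irreducibility, hence dense. So it suffices to treat such a \(\lambda\).

Put \(f'=\lambda f\) and pick \(v'\in\lambda E\) with \(f(v')\neq0\). Let \(v\in E\cap\ker f'\). After rescaling \(v\) and \(v'\), the group \(\Lambda\) contains \(1+X\) and \(1+X'\), where \(X=v\otimes f\) and \(X'=v'\otimes f'\). Since \(X^2=X'^2=X'X=0\),
\[
(1+X)(1+X')(1-X)(1-X')=1+XX'=1+f(v')\,v\otimes f' .
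\]
Thus \(v\in E_{f'}=\lambda E\). This shows \(E\cap\ker f'\subseteq\lambda E\), and \eqref{eq:meet} follows.

Let \(E_1\neq E_2\) be two translates of \(E\), with intersection \(I\) and sum \(\Sigma\), of dimensions \(r-1\) and \(r+1\). By \eqref{eq:meet}, a translate which does not contain \(I\) meets \(E_1\) and \(E_2\) in two distinct hyperplanes of itself, so it lies in \(\Sigma\). Such a translate \(E_3\) exists, because \(I\neq0\) and \(\Lambda\) is irreducible. If a translate \(E_4\) were not contained in \(\Sigma\), then \(E_4\cap\Sigma=I\), and \(E_3\cap E_4=E_3\cap I\) would have dimension \(\leq r-2\), contrary to \eqref{eq:meet}. So all translates lie in \(\Sigma\). By irreducibility \(r+1=n\), that is, \(E_f=\ker f\).

The dual representation is irreducible too. Hence there is a basis \(f_1,\dots,f_n\) consisting of translates of \(f\). Let \(e_1,\dots,e_n\) be the dual basis. For some \(t\geq1\), the group \(\Lambda\) contains all \(1+t\,e_i\otimes f_j\) with \(i\neq j\). By Theorem~\ref{thm:tits}, it contains a finite-index subgroup of \(\SL(\bigoplus_i\Z e_i)\), which is commensurable with \(\SL_n(\Z)\).
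\end{proof}

We now let \(\Gamma\) act on a highly acyclic complex whose stabilisers have large abelian normal subgroups. This device was used in \cite{ABFG} to study the growth of homology in the same range of degrees.

\begin{proposition}\label{prop:irreducible}
Let \(\Lambda\leq\Gamma\) be strongly irreducible and of infinite index, and \(N\) a \(\Lambda\)-module. Then \(H^j(\Gamma,\Ind_\Lambda^\Gamma N)=0\) for \(j\leq n-2\).
\end{proposition}

\begin{proof}
Write \(L=\Ind_\Lambda^\Gamma N=\bigoplus_{x\in\Gamma/\Lambda}N_x\). The stabilisers \(\Gamma_x\) are conjugate to \(\Lambda\). By Lemma~\ref{lem:pencil}, none of them contains two independent transvections with a common axis or a common centre.

Let \(E\subseteq\Q^n\) be a subspace of codimension \(m\), where \(1\leq m\leq n-1\), and let \(\Gamma_E\) be its pointwise stabiliser. We claim that
\begin{equation}\label{eq:stab}
H^q(\Gamma_E,L)=0\quad\text{for }q\leq m-1 .
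\end{equation}
Put \(\mathfrak a=\Hom(\Q^n/E,E)\) and \(A=\Gamma\cap(1+\mathfrak a)\). Then \(A\) is a free abelian normal subgroup of \(\Gamma_E\), which we identify with a lattice of full rank in \(\mathfrak a\). Let \(\mathfrak b_x\subseteq\mathfrak a\) be the span of \(A\cap\Gamma_x\), and \(c(x)\) its codimension. Both depend only on the orbit \(Ax\). For a line \(\ell\subseteq E\), the \(m\)-dimensional space \(\Hom(\Q^n/E,\ell)\) parametrises transvections with centre \(\ell\). So it meets \(\mathfrak b_x\) in dimension \(\leq1\), and \(c(x)\geq m-1\).

By Poincar\'e duality for \(A\) and Shapiro's lemma,
\[
H^q(A,L)\simeq\bigoplus_{Ax}H_{\dim\mathfrak a-q}(A\cap\Gamma_x,N_x).
\]
The summand indexed by \(Ax\) vanishes for \(q<c(x)\). The Hochschild--Serre spectral sequence now gives \eqref{eq:stab} for \(q<m-1\), and
\[
H^{m-1}(\Gamma_E,L)\simeq H^{m-1}(A,L)^{\Gamma_E}.
\]
Suppose that the right-hand side has a non-zero element. The group \(\Gamma_E\) permutes the finitely many orbits \(Ax\) on which this element has a non-zero component. So there is an \(x\) with \(c(x)=m-1\) such that \(\mathfrak b_x\) is invariant under a finite-index subgroup of \(\Gamma_E\). This subgroup acts on \(\mathfrak a=E\otimes(\Q^n/E)^*\) through a finite-index subgroup of \(\SL_m(\Z)\). Hence \(\mathfrak a\) is a sum of irreducible representations of dimension \(m\), and \(m\) divides \(c(x)=m-1\). This forces \(m=1\) and \(\mathfrak b_x=\mathfrak a\). As \(\dim\mathfrak a=n-1\geq2\), the group \(\Gamma_x\) then contains two independent transvections with axis \(E\), a contradiction. The claim is proved.

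Let \(\Delta\) be the simplicial complex whose simplices are the linearly independent sets of lines in \(\Q^n\). Its reduced homology vanishes in degrees \(\leq n-2\). Indeed, the simplices of a cycle of such a degree span finitely many proper subspaces, and we can cone off the cycle with a line outside their union.

Let \(\sigma\) be a \(p\)-simplex with span \(E\), where \(p\leq n-2\). An element of \(\Gamma\) preserving \(\sigma\) permutes the primitive vectors on its lines, so it has finite order on \(E\cap\Z^n\). By Minkowski's lemma it is the identity on \(E\). Thus the stabiliser of \(\sigma\) is \(\Gamma_E\), and \(E\) has codimension \(n-1-p\). By \eqref{eq:stab} and Shapiro's lemma, the modules of simplicial chains satisfy
\[
\Ext^q_{\Q\Gamma}(C_p(\Delta),L)=0\quad\text{for }p+q\leq n-2 .
\]
Dimension shifting along the exact sequence \(C_{n-2}(\Delta)\to\cdots\to C_0(\Delta)\to\Q\to0\) gives \(H^j(\Gamma,L)=0\) for \(j\leq n-2\).
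\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Let \(\Gamma'\) be the intersection of the given group \(\Gamma\) with the principal congruence subgroup of level \(3\). Restriction to \(\Gamma'\) is injective on cohomology, since we work over \(\Q\). By Mackey's formula, \(\Ind_\Lambda^\Gamma N\) is a finite sum of \(\Gamma'\)-modules induced from infinite-index subgroups. Apply Proposition~\ref{prop:reducible} or Proposition~\ref{prop:irreducible} to each summand.
\end{proof}

\section{Finite Orbits}\label{sec:finite}

In this section, \(\Gamma\leq\SL_n(\Z)\) is of finite index and acts with discrete orbits on a connected oriented manifold \(M\) of dimension \(d\leq n-2\), preserving the orientation.

By Theorem~\ref{thm:vanishing}, infinite orbits do not contribute to equivariant cohomology in degrees \(\leq d\). This plays the role of the localisation theorem in Smith theory. The finite orbits may have unbounded size, and their union need not be closed. The next definition is designed to handle them.

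\begin{definition}
Let \(\Gamma'\leq\Gamma\) be of finite index. An object \(P\) of \(D(\Gamma')\) is \emph{small} if \(\bigoplus_iH^i(P)\) is finite-dimensional, \(\Gamma'\) acts unipotently on it, and \(H^i(P)=0\) for \(i>d\).

A complex \(C\) of \(\Gamma\)-modules in degrees \(\geq0\) is \emph{negligible} if the following holds. For every finite-index subgroup \(\Gamma'\leq\Gamma\) and every morphism \(f\colon P\to C\) in \(D(\Gamma')\) with \(P\) small, there are a finite-index subgroup \(\Gamma''\leq\Gamma'\) and a morphism \(u\colon P'\to P\) in \(D(\Gamma'')\) such that \(P'\) is small, \(H^d(u)\) is surjective and \(fu=0\).
\end{definition}

A small object is a finite iterated extension of objects \(\Q[-i]\) with \(i\leq d\). This has two consequences. First, \(\Hom_{D(\Gamma')}(P,C)=0\) if \(H^i(\Gamma',C)=0\) for all \(i\leq d\). Secondly, \(\Hom_{D(\Gamma')}(P,-)\) commutes with directed unions of complexes in degrees \(\geq0\), by Theorem~\ref{thm:BS} and the five lemma.

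\begin{lemma}\label{lem:negligible}
Let \(Y\subseteq M\) be invariant and locally closed. Then:
\begin{enumerate}
\item a morphism from a small object to a negligible complex is zero on \(H^d\);
\item directed unions and extensions of negligible complexes are negligible;
\item if all orbits in \(Y\) are infinite, then \(C(Y)\) is negligible;
\item if a finite-index subgroup fixes \(Y\) pointwise and \(H^j_c(Y)=0\) for \(j\geq d\), then \(C(Y)\) is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
We pass to finite-index subgroups whenever the definition allows it. (1) follows from \(H^d(f)H^d(u)=0\).

(2) A morphism from a small object to a directed union factors through one of its terms. Now let \(0\to C'\to C\to C''\to0\) be exact with \(C'\) and \(C''\) negligible, and let \(f\colon P\to C\) be given. Choose \(u_1\colon P_1\to P\) as in the definition for the composite \(P\to C''\). Then \(fu_1\) lifts to a morphism \(P_1\to C'\). Choose \(u_2\colon P_2\to P_1\) for this lift, and take \(u=u_1u_2\).

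(3) Let \(\Gamma'\leq\Gamma\) be of finite index. Its orbits in \(Y\) are infinite and discrete. Let \(\cV\) be the class of \(\Gamma'\)-modules without cohomology in degrees \(\leq n-2\). By Theorem~\ref{thm:vanishing} and Proposition~\ref{prop:devissage}, every term of \(C(Y)\) lies in \(\cV\). Hence \(H^i(\Gamma',C(Y))=0\) for \(i\leq d\), and every \(f\colon P\to C(Y)\) with \(P\) small is already zero.

(4) By Lemma~\ref{lem:trivial}, we may replace \(C(Y)\) by \(\bigoplus_{i<d}H^i_c(Y)[-i]\) with trivial action. Then \(f\) factors through a finite-dimensional graded subspace \(T\). Complete \(P\to T\) to a distinguished triangle
\[
P'\overset{u}{\longrightarrow}P\longrightarrow T\longrightarrow P'[1].
\]
We have \(fu=0\). Since \(H^i(T)=0\) for \(i\geq d\), the long exact sequence shows that \(P'\) is small and \(H^d(u)\) is surjective.
\end{proof}

Let \(\mathcal N\) be the set of finite-index normal subgroups of \(\Gamma\). For \(K\in\mathcal N\), let \(U_K\) be the interior of \(\Fix(K)\). Put
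\[
F_K=\overline{U_K},\qquad B_K=F_K\setminus U_K,\qquad I=\overline{\bigcup_{K\in\mathcal N}U_K}.
\]
All these sets are \(\Gamma\)-invariant.

\begin{proposition}\label{prop:outside}
The complex \(C(M\setminus I)\) is negligible.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:negligible}~(2), there is a maximal invariant open set \(U\subseteq M\setminus I\) with \(C(U)\) negligible. Suppose that \(Y=M\setminus(I\cup U)\) is non-empty, and let \(V\) be a slice of \(Y\). It suffices to find a non-empty invariant open subset \(Y_1\subseteq Y\) with \(C(Y_1)\) negligible. Then \(C(U\cup Y_1)\) is negligible by \eqref{eq:ses}, contrary to the choice of \(U\).

If every point of \(V\) has infinite orbit, take \(Y_1=\Gamma V\) and use Lemma~\ref{lem:negligible}~(3). Otherwise some \(K\in\mathcal N\) fixes a point of \(V\). By Lemma~\ref{lem:slice}, it fixes a non-empty open subset \(V_1\subseteq Y\) pointwise, and hence also \(Y_1=\Gamma V_1\). The set \(Y_1\) is locally closed in \(M\). It has empty interior in \(M\), since it is disjoint from \(U_K\). So \(C(Y_1)\) is negligible by Lemma~\ref{lem:top} and Lemma~\ref{lem:negligible}~(4).
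\end{proof}

The argument below, which combines Baire's theorem with Newman's, goes back to Montgomery's work on pointwise periodic homeomorphisms \cite{Mon}.

\begin{proposition}\label{prop:boundary}
Suppose that the action is not finite and that \(I\neq\emptyset\). Then there are \(K\in\mathcal N\) and a connected open set \(O\subseteq M\) such that \(K\) fixes \(I\cap O\) pointwise and \(\emptyset\neq I\cap O\neq O\).
\end{proposition}

\begin{proof}
Let \(L\leq K\) be in \(\mathcal N\). The finite group \(K/L\) preserves every component of \(U_L\) which meets \(U_K\). By Theorem~\ref{thm:newman},
\begin{equation}\label{eq:components}
\text{a component of \(U_L\) which meets \(U_K\) is contained in \(U_K\).}
\end{equation}
Thus \(U_K\) is closed in \(U_L\), and \(B_K\cap U_L=\emptyset\). The last equality then holds for all \(K,L\in\mathcal N\), as \(U_L\subseteq U_{K\cap L}\).

Some \(U_K\) is non-empty, and none equals \(M\). Since \(M\) is connected, the closure \(B\) of \(\bigcup_KB_K\) is non-empty. A slice of \(B\) contains a point \(y\in B_K\) for some \(K\), which we now fix. By Lemma~\ref{lem:slice}, there is a connected open neighbourhood \(O\subseteq M\) of \(y\) such that \(K\) fixes \(B\cap O\) pointwise. The point \(y\) belongs to no \(U_L\). So no \(L\in\mathcal N\) fixes \(O\) pointwise.

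Let \(L\leq K\) be in \(\mathcal N\), and let \(D\) be a component of \(U_L\) which meets \(O\). We claim that \(D\subseteq U_K\). As \(O\) is connected and not contained in \(D\), it contains a boundary point \(z\) of \(D\), and \(z\in B_L\). Put
\[
O_1=O\setminus\bigcup_{g\in K/L}g(F_L\setminus O).
\]
This set is open. It contains \(z\), because \(K\) fixes \(z\). Moreover \(O_1\cap F_L\) is \(K\)-invariant. Let \(K/L\) act on \(O_1\cap F_L\) by the given action, and trivially on \(O_1\setminus U_L\). These two closed subsets cover \(O_1\), and the two actions agree on their intersection \(O_1\cap B_L\subseteq B\cap O\). So we obtain an action of \(K/L\) on \(O_1\) by homeomorphisms.

The component of \(O_1\) containing \(z\) is invariant. It is not contained in \(F_L\), since \(z\notin U_L\). Hence the new action fixes a non-empty open subset of this component, and is trivial on it by Theorem~\ref{thm:newman}. In particular, the original action of \(K\) fixes a non-empty open subset of \(D\). The claim follows from \eqref{eq:components}.

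Therefore \(K\) fixes \(U_L\cap O\) for every \(L\in\mathcal N\), and by continuity it fixes \(I\cap O\). This set contains \(y\). It is not all of \(O\), because \(K\) does not fix \(O\) pointwise.
\end{proof}

\section{Summary}\label{sec:summary}

Theorems~\ref{thm:hd} and~\ref{thm:vanishing} were proved in Sections~\ref{sec:discrete} and~\ref{sec:irreducible}. It remains to assemble the results of Section~\ref{sec:finite}.

\begin{proof}[Proof of Theorem~\ref{thm:zimmer}]
If \(M\) is closed, take a minimal non-empty closed invariant set \(Y\) and a slice of \(Y\). Every orbit in \(Y\) is dense, so the slice is a single point. Its translates cover the compact set \(Y\), which is therefore finite. So we may assume that \(M\) is contractible or that \(\Gamma\) has a finite orbit.

If \(M\) is not orientable, the action lifts to its orientation cover. Discrete orbits lift to discrete orbits, and finite orbits to finite ones. So, after also shrinking \(\Gamma\), we are in the setting of Section~\ref{sec:finite}, and either \(M\) is contractible or \(\Gamma\) has a fixed point. Suppose that the action is not finite.

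Assume first that \(I=\emptyset\). Then \(C(M)\) is negligible by Proposition~\ref{prop:outside}. On the other hand, Lemma~\ref{lem:point} gives a morphism \(\Q[-d]\to C(M)\) which is non-zero on \(H^d\). This contradicts Lemma~\ref{lem:negligible}~(1).

Now assume that \(I\neq\emptyset\). Take \(K\) and \(O\) from Proposition~\ref{prop:boundary}, and replace \(\Gamma\) by \(K\). This does not change \(I\). The open set
\[
W=(M\setminus I)\cup O=(M\setminus I)\sqcup(I\cap O)
\]
is invariant, and there is an exact sequence
\[
0\longrightarrow C(M\setminus I)\longrightarrow C(W)\longrightarrow C(I\cap O)\longrightarrow0 .
\]
The left term is negligible by Proposition~\ref{prop:outside}. The right term is negligible by Lemma~\ref{lem:top} and Lemma~\ref{lem:negligible}~(4). Hence \(C(W)\) is negligible. But \(W\) contains a fixed point, so Lemma~\ref{lem:point} again contradicts Lemma~\ref{lem:negligible}~(1).
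\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Let \(R\) be the closure of the union of the non-discrete orbits, and suppose that \(x\notin R\). The finite-index subgroup \(\Gamma_x\) preserves the component of \(M\setminus R\) containing \(x\). It acts there with discrete orbits and a fixed point. By Theorem~\ref{thm:zimmer}, this action is finite.
\end{proof}

\end{document}
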